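\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}

\title[A formula deleting weakly compact sets]{On a formula deleting
weakly compact sets in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Azagra and Montesinos: in an
infinite-dimensional Banach space with $C^p$ partitions of unity,
a weakly compact set can be deleted by a $C^p$ diffeomorphism
which only moves points of a prescribed starlike body. The
diffeomorphism is built from two explicit formulas.
\end{abstract}

\maketitle

\section[Introduction]{Introduction, main result and preliminaries}

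To delete a closed set $K$ from a Banach space $X$ is to find a
homeomorphism, or better a diffeomorphism, of $X$ onto $X\setminus
K$, preferably one that does not move the points far from $K$.
Klee \cite{K} discovered that compact sets can be deleted
topologically from a large class of infinite-dimensional spaces.
The smooth theory begins with Bessaga \cite{Be}, who deleted a
point from Hilbert space by a formula involving a noncomplete
norm. His method was extended to compact sets by Dobrowolski
\cite{Do} in spaces with a smooth noncomplete norm, and by Azagra
and Dobrowolski \cite{AD}, following \cite{A}, in spaces with any
smooth norm.

Haydon's examples \cite{H1, H2} show that a space may have smooth
partitions of unity and yet no equivalent smooth norm. Azagra and
Montesinos \cite{AM} (see also \cite{AM2}) proved that partitions
of unity are enough, even for weakly compact sets. The purpose of
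this note is to give a simpler proof of their result, which reads
as follows. We allow any $p\in\{0,1,2,\dots,\infty\}$, a $C^0$
diffeomorphism being a homeomorphism.

\begin{thm}[Azagra and Montesinos]\label{main}
Suppose that the Banach space $X$ is infinite-dimensional and
admits $C^p$ partitions of unity. Let $K\subset X$ be weakly
compact, and let $A$ be a starlike body with $\dist(K,X\setminus
A)>0$. Then some $C^p$ diffeomorphism $h$ of $X$ onto $X\setminus
K$ satisfies $h(x)=x$ for all $x\notin A$.

This applies, in particular, to every compact set $K\subset\inte
A$.
\end{thm}

The original proof (we refer to the arXiv version of \cite{AM})
constructs seven interlaced sequences of bodies, by means of a
series of lemmas on smooth approximation and interpolation of
starlike bodies. It uses James' theorem when $X$ is not reflexive,
and an injection into $c_0(\Gamma)$ when it is. We know of no
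other proof. The later extraction theorems of Azagra, Dobrowolski
and Garc\'{\i}a-Bravo \cite{ADG} concern sets that lie locally in
graphs of infinite codimension, so they do not cover, for example,
the unit ball of a reflexive space.

The proof below treats all spaces at once and needs no smooth
starlike bodies. Apart from basic functional analysis, it relies
only on the implicit function theorem and on differentiation under
the integral sign, in the following form: if $F$ is a $C^p$
function on $X\times\R$, then $x\mapsto\int_\alpha^\beta
F(x,s)\,ds$ is of class $C^p$ for all real $\alpha,\beta$ (see
\cite[Sections 8.11 and 10.2]{Di}).

Let us fix the terminology. Spaces are real, and derivatives are
taken in the Fr\'echet sense. The space $X$ \emph{admits $C^p$
partitions of unity} if for every open cover $(V_i)$ of $X$ there
is a locally finite family $(\psi_i)$ of nonnegative $C^p$
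functions such that $\sum_i\psi_i=1$ and $\psi_i=0$ off $V_i$.
Taking covers with two members, we see that for any two disjoint
closed sets there is then a $C^p$ function $X\to[0,1]$ which
equals $1$ on the first and $0$ on the second.

A \emph{starlike body} is a closed set $A$ having an interior
point, called a center, such that no ray issuing from it contains
two points of $\partial A$. We do not assume that $A$ is bounded
or smooth. When the center is $0$, the Minkowski functional
$\mu_A(x)=\inf\{t>0: x\in tA\}$ is positively homogeneous and
continuous, and $A=\{\mu_A\le1\}$. Indeed, $X\setminus A$ is
stable under multiplication by scalars $t\geq1$, since otherwise
some ray would meet $\partial A$ twice; hence so is its closure
$X\setminus\inte A$. Thus a ray lies in $\inte A$ until it reaches
$\partial A$, if it ever does, and outside $A$ afterwards. It
follows that $\{\mu_A\le1\}=A$ is closed and $\{\mu_A<1\}=\inte A$
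is open, and homogeneity gives continuity.

\section[Proof]{Proof of the main result}

Bessaga's formula has the form $x\mapsto x+\gamma(f(x))$. Here the
path $\gamma$ leads to a point outside $X$ in the completion of
$X$ under a weaker norm $\omega$, and $f$ measures how close $x$
is to $K$. Invertibility is usually deduced from a Lipschitz
estimate for $f$ with respect to $\omega$. Partitions of unity do
not provide such an estimate, and for this reason the formula is
set aside in \cite{AM}. Our observation is that, if $\gamma$ is
polygonal, then at each point one needs to control $f$ in a
\emph{single direction}, that of the current edge of $\gamma$.
Such control is obtained by averaging an arbitrary smooth cutoff
function along that edge.

The other ingredients have precedents. Like Klee \cite{K} and
Azagra and Montesinos \cite{AM}, we regard the deleting map as a
locally finite composition of self-diffeomorphisms of $X$. Series
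of cutoff functions with one controlled partial derivative appear,
in the presence of a smooth norm, in \cite[Section 2.1]{ADG},
where they are credited to Renz. The final conjugation by a radial
map is taken from \cite{AM} (compare also \cite{AC}), though we
construct that map differently. Averaging over segments is
Steklov's classical device, and integration along rays is used to
produce smooth gauges in \cite[Proposition II.5.1]{DGZ}.

We first delete $K$ without paying attention to $A$. The norm
$\omega$ is not required to be smooth.

\begin{prop}\label{deleting}
Let $X$ be a Banach space with $C^p$ partitions of unity, $\omega$
a continuous noncomplete norm on $X$, and $K\subset X$ a nonempty
weakly compact set. Put $R=1+\sup_K\omega$. Then there is a $C^p$
diffeomorphism $H:X\setminus K\to X$ such that $H(x)=x$ whenever
$\omega(x)\geq R$.
\end{prop}

All our diffeomorphisms will come from the next lemma.

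\begin{lem}[The sliding lemma]\label{sliding}
Let $X$ be a Banach space, and let $(S_t)_{t\in\R}$ be either a
group of translations $S_tx=x+tv$ or the group of dilations
$S_tx=e^tx$. Let $\tau:X\to\R$ be a $C^p$ function such that, for
each $x$, the function $t\mapsto\tau(S_tx)$ is differentiable with
derivative at least $-1/2$. Then $T(x)=S_{\tau(x)}x$ defines a
$C^p$ diffeomorphism of $X$ onto itself.
\end{lem}

\begin{proof}
Put $\Theta(y,t)=t+\tau(S_ty)$. We have $T(x)=y$ if and only if
$x=S_ty$ for some $t$ with $\Theta(y,t)=0$. Since
$\partial_t\Theta\geq1/2$, this equation has exactly one solution
$t(y)$ for each $y$. So $T$ is a bijection, and
$T^{-1}(y)=S_{t(y)}y$. By the mean value theorem,
$$
|t(y)-t(y_0)|\le 2|\Theta(y,t(y_0))|\longrightarrow0
\quad\text{as } y\to y_0 .
$$
Hence $y\mapsto t(y)$ is continuous. If $p\geq1$, it is of class
$C^p$ by the implicit function theorem.
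\end{proof}

\medskip
\begin{center}
{\bf Proof of Proposition \ref{deleting}}
\end{center}

\noindent Let $Y\supset X$ be the completion of $(X,\omega)$, and
set
$$
d(y)=\inf_{k\in K}\omega(y-k),\qquad y\in Y.
$$
This function is $1$-Lipschitz for $\omega$, hence continuous on
$X$. The inclusion $X\to Y$ is a bounded operator, so $K$ is
weakly compact in $Y$, and therefore closed in $Y$. Thus $d$
vanishes only on $K$. From now on, level sets of $d$ are taken in
$X$.

Choose $z\in Y\setminus X$ with $\omega(z)\le1/5$. Put $z_0=0$,
and for $n\geq1$ choose $z_n\in X$ with $\omega(z-z_n)\le
4^{-n}/5$. The vectors $v_n=z_n-z_{n-1}$ satisfy
$\omega(v_n)\le4^{-n}$. For $n\geq1$ take a $C^p$ function
$\varphi_n:X\to[0,1]$ which is $1$ on $\{d\le2\cdot4^{-n}\}$ and
$0$ on $\{d\geq3\cdot4^{-n}\}$, and define the $C^p$ function
$$
\tau_n(x)=\frac12\int_{-1}^{1}\varphi_n(x+sv_n)\,ds .
$$
Since $|d(x+sv_n)-d(x)|\le4^{-n}$ for $|s|\le1$, we have
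\begin{equation}\label{levels}
\tau_n=1\ \text{ on }\{d\le4^{-n}\},\qquad
\tau_n=0\ \text{ on }\{d\geq4^{1-n}\}.
\end{equation}
We claim that the required map is
\begin{equation}\label{formula}
H(x)=x+\sum_{n=1}^{\infty}\tau_n(x)\,v_n,\qquad x\in X\setminus K.
\end{equation}

Consider first the partial sums $H_n(x)=x+\sum_{j\le
n}\tau_j(x)v_j$, which are defined on all of $X$, with $H_0$ the
identity. We have
$$
\frac{d}{dt}\,\tau_n(x+tv_n)
=\frac{\varphi_n(x+(t+1)v_n)-\varphi_n(x+(t-1)v_n)}{2}\geq-\frac12,
$$
so $T_n(x)=x+\tau_n(x)v_n$ is a $C^p$ diffeomorphism of $X$ by
Lemma \ref{sliding}. It fixes every point outside
$\{d<4^{1-n}\}$ and, being a bijection, maps this set onto itself.
On this set $\tau_j=1$ for all $j<n$, by \eqref{levels}. Therefore
$\tau_j\circ T_n=\tau_j$ on $X$ for $j<n$, which gives
$H_n=H_{n-1}\circ T_n$. By induction, every $H_n$ is a $C^p$
diffeomorphism of $X$.

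The open sets $U_n=\{d>4^{-n}\}$ increase to $X\setminus K$, and
$H=H_n$ on $U_n$ by \eqref{levels}. Hence $H$ is well defined,
injective, and a local $C^p$ diffeomorphism.

To see that $H$ is onto, let $y\in X$. The point $y-z$ is not in
$X$, so $d(y-z_n)\to d(y-z)>0$. Fix $n$ with $d(y-z_n)>4^{-n}$,
and let $x=H_n^{-1}(y)$. If $d(x)\le4^{-n}$, then \eqref{levels}
gives $y=H_n(x)=x+z_n$, contrary to the choice of $n$. Thus $x\in
U_n$ and $H(x)=H_n(x)=y$.

Finally, if $\omega(x)\geq R$, then $d(x)\geq1$, so that every
$\tau_n(x)$ vanishes and $H(x)=x$.\qed

\medskip

The set $\{\omega<R\}$ is unbounded, and there is no reason for it
to lie in $A$. We remedy this by stretching $A$ along rays until
it covers that set.

\begin{prop}\label{stretching}
Let $X$ be a Banach space with $C^p$ partitions of unity, $\omega$
a continuous norm on $X$, and $R>0$. Let $A$ be a starlike body
with center $0$, and $K$ a bounded set with $\dist(K,X\setminus
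A)>0$. Then there is a $C^p$ diffeomorphism $G$ of $X$ onto itself
which fixes every point of $K$ and satisfies $\omega(G(x))\geq R$
for all $x\notin A$.
\end{prop}

\begin{proof}
The assumptions on $K$ give $(1+\delta)K\subset A$ for some
$\delta>0$. So we can fix $0<a<b<1$ with $\mu_A\le a$ on $K$. The
open sets
$$
V_0=\{\mu_A<b\},\qquad
V_n=\{\mu_A>a\}\cap\{\omega>1/n\}\quad(n\geq1)
$$
cover $X$. Let $(\psi_n)_{n\geq0}$ be a corresponding $C^p$
partition of unity, and put $\rho=\sum_{n\geq1}n\psi_n$. This is a
nonnegative $C^p$ function. Since $n>1/\omega$ on $V_n$ for
$n\geq1$, it satisfies
\begin{equation}\label{rho}
\rho=0\ \text{ on }\{\mu_A\le a\},\qquad
\rho\geq1/\omega\ \text{ on }\{\mu_A\geq b\}.
\end{equation}
Define
$$
\tau(x)=\frac{R}{1-b}\int_0^1\rho(sx)\,\frac{ds}{s},
\qquad G(x)=e^{\tau(x)}x .
$$
As $\rho$ vanishes near the origin, $\rho(sx)/s$ extends by zero
to a $C^p$ function of $(x,s)\in X\times\R$, and so $\tau$ is of
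class $C^p$. Moreover,
$$
\frac{d}{dt}\,\tau(e^tx)
=\frac{R}{1-b}\,\frac{d}{dt}\int_0^{e^t}\rho(sx)\,\frac{ds}{s}
=\frac{R}{1-b}\,\rho(e^tx)\geq0 ,
$$
so $G$ is a $C^p$ diffeomorphism of $X$ by Lemma \ref{sliding}.

If $x\in K$, then $\tau(x)=0$ by \eqref{rho}, and $G(x)=x$. If
$x\notin A$, then for $b\le s\le1$ we have $\mu_A(sx)\geq b$,
whence $\rho(sx)/s\geq1/\omega(x)$. Therefore $\tau(x)\geq
R/\omega(x)$, and
$$
\omega(G(x))=e^{\tau(x)}\omega(x)\geq\tau(x)\,\omega(x)\geq R.
\qedhere
$$
\end{proof}

It remains to supply the norm $\omega$. Its existence is classical
(see \cite{BP}), and we include the short argument.

\begin{lem}\label{norm}
On any infinite-dimensional Banach space $X$ there is a continuous
noncomplete norm.
\end{lem}

\begin{proof}
Take a closed, separable, infinite-dimensional subspace $E$ of
$X$. By the Hahn--Banach theorem there are norm-one functionals
$f_1,f_2,\ldots\in X^*$ which separate the points of $E$. Then
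$$
\omega(x)=\dist(x,E)+\sum_{j=1}^\infty2^{-j}|f_j(x)|
$$
is a norm on $X$, and $\omega\le2\|\cdot\|$. For each $n$, the
subspace $E\cap\ker f_1\cap\dots\cap\ker f_n$ contains a vector
$x$ with $\|x\|=1$, and this vector has $\omega(x)\le2^{-n}$. So
$\omega$ is not equivalent to $\|\cdot\|$, and by the open mapping
theorem it is not complete.
\end{proof}

\medskip
\begin{center}
{\bf Proof of Theorem \ref{main}}
\end{center}

\noindent If $K$ is empty, take the identity. Otherwise, translate
$K$ and $A$ so that $0$ is a center of $A$. Take $\omega$ from
Lemma \ref{norm}, then $R$ and $H$ from Proposition
\ref{deleting}, and then $G$ from Proposition \ref{stretching},
which applies because weakly compact sets are bounded. Since
$G(K)=K$, the map
$$
h=G^{-1}\circ H^{-1}\circ G
$$
is a $C^p$ diffeomorphism of $X$ onto $X\setminus K$. If $x\notin
A$, then $\omega(G(x))\geq R$, so $H$ fixes $G(x)$ and $h(x)=x$.

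The last assertion of the theorem follows because a compact subset
of $\inte A$ is weakly compact and lies at a positive distance
from $X\setminus A$.\qed

\end{document}
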